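\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\area}{area}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmMain}{Theorem~\ref{thm:main}}
\newtheorem*{thmFormula}{Theorem~\ref{thm:formula}}
\newtheorem*{corSym}{Corollary~\ref{cor:sym}}
\newtheorem*{corDbc}{Corollary~\ref{cor:dbc}}
\newtheorem*{corComm}{Corollary~\ref{cor:comm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
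\numberwithin{equation}{section}

\begin{document}

\title{Periodic and freely periodic L-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Alexander polynomial of every periodic or freely periodic L-space knot is a product of cyclotomic polynomials. For free periods, Boyle and Rouse had verified this by computer up to genus $16$. The proof lets the symmetry act on the knot Floer complex of a long L-space surgery and compares the fixed generators with those of the quotient.

It follows that a hyperbolic L-space knot whose Alexander polynomial is not such a product is either asymmetric or has a strong inversion as its only symmetry. Each sufficiently long surgery on such a knot is the double branched cover of at most one link. The conjecture of Boyle and Rouse that periodic and freely periodic L-space knots are iterated torus knots is thereby reduced to the cyclotomic case, which we do not resolve.
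\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A rational homology sphere $Y$ is an \textit{L-space} if $\widehat{\operatorname{HF}}(Y;\F)$ has dimension $|H_1(Y)|$, and a knot $K$ in $S^3$ is an \textit{L-space knot} if some non-trivial surgery $K(r)$ is an L-space~\cite{OS05}. The knot $K$ is \textit{periodic} if it is preserved by a non-trivial finite order rotation of $S^3$ about an axis disjoint from $K$. It is \textit{freely periodic} if it is preserved by a free action of a non-trivial finite cyclic group on $S^3$.

Torus knots are L-space knots with symmetries of both kinds, and so are many of their cables. Boyle and Rouse~\cite{BR} conjectured that nothing else occurs:
\begin{quote}
periodic or freely periodic L-space knot $\implies$ iterated torus knot.
\end{quote}
Call a knot \textit{cyclotomic} if its Alexander polynomial is a product of cyclotomic polynomials. Iterated torus knots are cyclotomic, so the conjecture predicts the implication
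\begin{quote}
periodic or freely periodic L-space knot $\implies$ cyclotomic.
\end{quote}
Boyle and Rouse established the second implication for freely periodic knots of genus at most $16$, by a computer test of Hartley's factorization condition~\cite{Ha}. Here we prove it in general.

Symmetries of L-space knots also figure in the work of Baker, Kegel, and McCoy~\cite{BKM}. They exploit that the L-space condition persists along arbitrarily long surgeries, that long surgeries have the same symmetries as the knot, and that a symmetry of a surgery can be studied through its quotient. They take the symmetry group of the knot as an input, and their search strategies are designed for the two groups that the conjecture allows for hyperbolic knots. We also pass to long surgeries and their quotients, but to constrain the symmetry group itself.

In \S\ref{sec:diagrams} we choose a long surgery on which the symmetry fixes the dual knot pointwise, and we make the symmetry act on a Floer complex of that knot. This complex has homology of dimension at most one in each grading, which leaves the action very little room. We work out the consequences for symmetries of odd order in \S\ref{sec:odd} and for involutions in \S\ref{sec:even}. The results stated below are deduced in \S\ref{sec:results}.

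\subsection{The Alexander polynomial of a symmetric L-space knot}
Our main result is the following.

\begin{thmMain}
Every periodic or freely periodic L-space knot is cyclotomic.
\end{thmMain}

It follows from exact formulas relating the knot to its quotient. For arbitrary knots, these formulas hold only modulo $p$, by work of Hartley~\cite{Ha} and Murasugi~\cite{Mu}.

\begin{thmFormula}
Let $K$ be an L-space knot with a period or free period of prime order $p$, and let $\ol\Delta$ be the Alexander polynomial of the quotient of its exterior.
\begin{enumerate}
\item For a free period, $\Delta_K(t)=\ol\Delta(t)$.
\item For a period whose axis has linking number $\ell>0$ with $K$,
\[\Delta_K(t)=\ol\Delta(t^p)\,\Delta_{T_{p,\ell}}(t).\]
\end{enumerate}
\end{thmFormula}

\begin{ex}
The torus knot $T_{6,5}$ has a period of order $3$ with $\ell=5$ and quotient $T_{2,5}$. Writing $\Phi_d$ for the $d$th cyclotomic polynomial, the second formula reads $\Phi_{10}\Phi_{15}\Phi_{30}=\Phi_{10}(t^3)\,\Phi_{15}(t)$.
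\end{ex}

\subsection{Symmetry groups of hyperbolic L-space knots}
For hyperbolic knots we obtain the predicted symmetry groups outside the cyclotomic case.

\begin{corSym}[Abbreviated]
The symmetry group of a non-cyclotomic hyperbolic L-space knot is trivial or is generated by a strong inversion.
\end{corSym}

We do not prove the full conjecture of Boyle and Rouse. Our methods do not exclude a periodic or freely periodic hyperbolic L-space knot that is cyclotomic, see \S\ref{sec:questions}.

\subsection{Branching sets and commensurability}
As in~\cite{BKM}, the bounds of Futer, Purcell, and Schleimer~\cite{FPS} transfer this information to all but an explicit finite set of surgeries.

\begin{corDbc}[Abbreviated]
Every sufficiently long surgery on a non-cyclotomic hyperbolic L-space knot is the double branched cover of at most one link in $S^3$.
\end{corDbc}

Two knots are \textit{cyclically commensurable} if their exteriors have homeomorphic finite cyclic covers~\cite{BBCW}. A hyperbolic L-space knot can be cyclically commensurable to other knots. For instance, the two lens space surgeries on the pretzel knot $P(-2,3,7)$ give two knots whose exteriors cover its exterior. Neither of these is an L-space knot, and this is an instance of a general fact.

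\begin{corComm}
Up to mirroring, a non-cyclotomic hyperbolic L-space knot is the only L-space knot in its cyclic commensurability class.
\end{corComm}

\subsection{Earlier work on symmetries in Floer homology}
The closest results are rank inequalities between a symmetric object and its quotient. Hendricks~\cite{Hen} proved such inequalities for periods of order two, using the localization theorem of Seidel and Smith~\cite{SS}; see also~\cite{Bo}. Lidman and Manolescu~\cite{LM} proved them for free actions of order $p$ on rational homology spheres, with $\Z/p$ coefficients.

We need only the Euler characteristic of the quotient. It can be reached by a Lefschetz number argument, which also covers periods of odd order and requires the L-space condition only over $\F$. The diagrams we use are the lifted diagrams of Grigsby~\cite{Gr}. Separating the trivial from the non-trivial representations of a cyclic group in a knot homology theory is also the idea behind the periodicity criterion of Borodzik and Politarczyk~\cite{BP}.

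\subsection*{Conventions}
All maps are smooth, and knots called $K$ are non-trivial. We write $\mu$ for the meridian of $K$ and measure slopes using the Seifert longitude. L-space knots are mirrored so that their L-space surgeries are positive. The symbol $\doteq$ means equality up to a sign and a monomial. One-variable Alexander polynomials are normalized to lie in $\Z[t]$, with $\Delta(0)\neq0$ and $\Delta(1)=1$.

\section{Prerequisites}

\subsection{Periods and their quotients}\label{sec:periods}
Let $\rho$ be an orientation-preserving diffeomorphism of $S^3$ of prime order $p$ that preserves $K$ and has no fixed point on $K$. Every periodic or freely periodic knot admits such a map. Let $M$ be the exterior of an invariant tubular neighborhood of $K$, and put $\ol K=K/\rho$ and $\ol M=M/\rho$. There are two cases.

If $\rho$ is a \textit{free period}, then $\ol K$ generates $\pi_1(S^3/\rho)=\Z/p$, because its preimage is connected. Hence $H^2(\ol M)\cong H_1(\ol M,\partial\ol M)=0$ and $H_1(\ol M)\cong\Z$. The meridian $\ol\mu$ of $\ol K$ is $p$ times a generator.

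If $\rho$ is a \textit{period}, then its fixed set is an unknot $A$~\cite{MB} and $S^3/\rho\cong S^3$. Again $H_1(\ol M)\cong\Z$, now generated by $\ol\mu$. The linking number $\ell$ of $K$ and $A$ equals that of $\ol K$ and the image $\ol A$ of $A$. It is prime to $p$ since $K$ is connected, and we take it to be positive.

In both cases $\ol\Delta$ denotes the Alexander polynomial of $\ol M$.

\begin{thm}[Hartley~\cite{Ha}, Murasugi~\cite{Mu}]\label{thm:classical}\hfill
\begin{enumerate}
\item For a free period, $\Delta_K(t^p)\doteq\prod_{\zeta^p=1}\ol\Delta(\zeta t)$.
\item For a period, $\ol\Delta$ divides $\Delta_K$, and
\[\Delta_K(t)\doteq\ol\Delta(t)^p\,(1+t+\dots+t^{\ell-1})^{p-1}\pmod p.\]
\end{enumerate}
\end{thm}

\subsection{Torsion series}
We expand
\[S(t)=\frac{\Delta_K(t)}{1-t}=\sum_j s_jt^j\qquad\text{and}\qquad \ol S(t)=\frac{\ol\Delta(t)}{1-t}=\sum_j\ol s_jt^j\]
as power series, with $s_j=\ol s_j=0$ for $j<0$. The manifold $\ol M$ is a knot exterior in an integer homology sphere, so $\ol\Delta$ is palindromic. If $e$ is its degree, then $\ol s_j=1$ for $j\geq e$, and
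\begin{equation}\label{eq:duality}
\ol s_j+\ol s_{e-1-j}=1\quad\text{for all }j\in\Z.
\end{equation}

We use two properties of L-space knots.

\begin{thm}\label{thm:Lspace}
Let $K$ be an L-space knot.
\begin{enumerate}
\item \textup{(Ozsv\'ath--Szab\'o~\cite{OS05})} Every coefficient of $S(t)$ is $0$ or $1$.
\item \textup{(Rasmussen~\cite{Ra}, Hedden~\cite{Hed})} For an integer $n\geq 2g(K)$, the dual knot $J\subset K(n)$ satisfies $\dim\HFK(K(n),J;\F)=n$.
\end{enumerate}
\end{thm}

In (2), each of the $n$ $\mathrm{Spin}^c$ structures on $K(n)$ contributes at least one to the dimension. Thus $\HFK(K(n),J;\F)$ has dimension at most one in each relative $\mathrm{Spin}^c$ structure.

\subsection{Generators and Euler characteristics}
Consider a Heegaard diagram for a link in a rational homology sphere, with one pair of basepoints on each component~\cite{OS08}. Let $X$ be the link exterior. A generator $x$ has a sign $\sgn(x)$, the product of its local intersection numbers and the sign of its permutation. Two generators have a difference $\epsilon(x,y)\in H_1(X)$, represented by a cycle joining them along the $\alpha$- and $\beta$-curves. It vanishes exactly when they define the same relative $\mathrm{Spin}^c$ structure.

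\begin{thm}[Friedl--Juh\'asz--Rasmussen~\cite{FJR}, cf.~\cite{OS08,Ra}]\label{thm:euler}
Suppose that $H_1(X)$ is torsion-free, fix a generator $x_0$, and let
\[P=\sum_x\sgn(x)\,[\epsilon(x,x_0)]\in\Z[H_1(X)].\]
For a knot with meridian $\gamma$ we have $P\doteq(1-[\gamma])\Delta_X(t)/(1-t)$. For a two-component link with meridians $\gamma_1,\gamma_2$ we have $P\doteq(1-[\gamma_1])(1-[\gamma_2])\Delta_X$.
\end{thm}

\section{Equivariant surgeries and their diagrams}\label{sec:diagrams}

From here until the end of \S\ref{sec:even}, $K$ is an L-space knot and $\rho$ is as in \S\ref{sec:periods}.

\subsection{The choice of surgery}
Let $\ol\gamma\subset\partial\ol M$ be a curve meeting $\ol\mu$ once. Since $K$ is connected, the preimage of $\ol\gamma$ is a single curve. It meets $\mu$ once, so it has an integer slope $n$. Adding $\ol\mu$ to $\ol\gamma$ adds $p$ to $n$. We may therefore arrange that
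\[n\geq 2g(K)\qquad\text{and}\qquad n>p\deg\ol\Delta.\]
The class of $\ol\gamma$ in $H_1(\ol M)\cong\Z$ is $\ol n=n$ for a free period and $\ol n=n/p$ for a period.

Put $Y=K(n)$ and $\ol Y=\ol M(\ol\gamma)$, and let $J$ and $\ol J$ be the cores of the fillings. Then $\rho$ extends over $Y$, fixing $J$ pointwise. The quotient map $Y\to\ol Y$ is a $p$-fold cyclic cover. It is branched over $\ol J$ for a free period and over $\ol J\cup\ol A$ for a period.

\subsection{Lifted diagrams}\label{sec:lifts}
We build a diagram $\ol\calH$ on a surface $\ol\Sigma\subset\ol Y$ of genus at least three, and a $\rho$-invariant diagram $\calH$ on its preimage $\Sigma$. A branch point and its preimage get the same name. There are three types.

\medskip
\noindent\textit{Type I: free periods.}
Let $\ol\calH$ be a diagram for $\ol J$ with basepoints $w,z$. The disks bounded by the $\alpha$-curves cut their handlebody into a ball containing one trivial arc of $\ol J$. The preimage of this ball is a ball containing one trivial arc of $J$, and each disk lifts to $p$ disks. The same holds on the $\beta$-side. So the full preimage $\calH$ of $\ol\calH$ is a diagram for $J\subset Y$.

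\medskip
\noindent\textit{Type II: periods of odd order.}
Let $\ol\calH$ be a weakly admissible diagram for $\ol J\cup\ol A$, with basepoints $w,z$ on $\ol J$ and $u,v$ on $\ol A$. Each handlebody is cut into two balls, each containing one trivial arc of the branching set. As before, the full preimage $\calH$ is a diagram for $J\cup A\subset Y$.

\medskip
\noindent\textit{Type III: periods of order two.}
Choose a Heegaard splitting of $\ol Y$ in which each handlebody meets each of $\ol J$ and $\ol A$ in one arc, and these two arcs have disjoint bridge disks. Choose meridian disks that miss the bridge disks. This gives a diagram $\ol\calH$ for $\ol J$ with basepoints $w,z$. Let $\ol A\cap\ol\Sigma=\{u,v\}$.

The two bridge disks of $\ol A$ lift to invariant meridian disks. Their boundaries $\alpha_0$ and $\beta_0$ both pass through $u$ and $v$, and we may take them to be transverse. Cutting a handlebody of $\ol Y$ along its meridian disks and the bridge disk of $\ol A$ leaves a ball with one trivial arc of $\ol J$. Hence the lifted curves, together with $\alpha_0$ and $\beta_0$, form a diagram $\calH$ for $J\subset Y$. Its only basepoints are $w$ and $z$.

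\medskip
For a generator $x$ of $\ol\calH$, let $\tilde x\subset\Sigma$ denote its full preimage.

\begin{lem}\label{lem:fixed}\hfill
\begin{enumerate}
\item In Types I and II, the generators of $\calH$ fixed by $\rho$ are the $\tilde x$. In Type III they are the $\tilde x+u$ and the $\tilde x+v$.
\item Within each of these families, the difference of the generators associated to $x$ and $y$ is the transfer of $\epsilon(x,y)$.
\item In Type III, $\epsilon(\tilde x+u,\tilde x+v)=\pm\ell\mu$.
\item If $p$ is odd, the curves can be ordered and oriented so that $\sgn(\tilde x)=\sgn(x)$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
In Types I and II the curves are permuted freely, so an invariant generator is the preimage of a generator. In Type III, the point of an invariant generator on $\alpha_0$ is fixed by $\rho$. It is therefore $u$ or $v$, and it also occupies $\beta_0$. The remaining points form the preimage of a generator. This proves (1).

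The preimage of a cycle joining $x$ to $y$ joins the associated generators of $\calH$, which gives (2). The difference in (3) is represented by half of $\alpha_0$ followed by half of $\beta_0$. The lifted bridge disks give a homotopy from this loop to $A$ in the complement of $J$.

For (4), lift the orientations, and label the lifts of the $i$th $\alpha$- and $\beta$-curves by pairs $(i,j)$ with $j\in\Z/p$, so that $\rho$ adds one to $j$. Each local intersection number of $x$ occurs $p$ times in $\tilde x$. A cycle of length $c$ in the permutation of $x$ lifts to $p$ cycles of length $c$ or to one cycle of length $pc$. As $p$ is odd, the lift has sign $(-1)^{c-1}$ in both cases.
\end{proof}

The transfer sends $\ol\mu$ to $p\mu$, and it sends the meridian of $\ol A$ to the meridian $m$ of $A$. In particular, the transfer $H_1(\ol M)\to H_1(M)$ is an isomorphism for a free period and is multiplication by $p$ for a period.

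\subsection{The Floer complex}\label{sec:complex}
Fix an invariant generator $x_0$ of $\calH$. For any generator $x$ of $\calH$, define integers $a(x)$ and $k(x)$ by
\[\epsilon(x,x_0)=a(x)\mu+k(x)m,\]
where the second term is present only in Type II. Since $\rho$ fixes $x_0$ and the classes $\mu$ and $m$, it preserves $a$ and $k$.

For an integer $a$, let $C(a)$ be the free module on the generators with $a(x)=a$. Its differential counts holomorphic disks of index one with $n_w=n_z=0$. In Types I and III the ground ring is $\F$ or $\Z$, and $C(a)$ computes $\HFK(Y,J)$ in one relative $\mathrm{Spin}^c$ structure. In Type II the ground ring is $\F[U,V]$ and a disk has weight $U^{n_u}V^{n_v}$. By a \textit{monomial} we mean a generator, or in Type II an element $xU^iV^j$.

Any two generators of $C(a)$ are joined by a class $\phi$ with $n_w=n_z=0$. In Types I and III this class is unique, since $Y$ is a rational homology sphere. In Type II it is unique up to adding multiples of $D_\alpha$ and $D_\beta$, the components of the complements of the $\alpha$- and $\beta$-curves that contain $u$ and $v$. Both of these domains are invariant and have index two. Their difference has multiplicities of both signs, as $\ol\calH$ is weakly admissible. So $\calH$ is weakly admissible too.

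Choose a $\rho$-invariant area form on $\Sigma$. In Type II we require that $\area(D_\alpha)=\area(D_\beta)$. Define the Maslov grading $\gr$ and the \textit{action} $E$ on the monomials of $C(a)$, each up to an additive constant, by
\begin{align*}
\gr(x)-\gr(y)&=\ind(\phi)-2n_u(\phi),\\
E(x)-E(y)&=\area(\phi)-\area(D_\alpha)\,n_u(\phi).
\end{align*}
Here $U$ lowers $\gr$ by $2$ and $E$ by $\area(D_\alpha)$, while $V$ preserves both. In Types I and III the terms with $n_u$ are omitted. The map $\rho$ shifts each of $\gr$ and $E$ by a constant, and these constants vanish because $\rho$ has finite order. We normalize $\gr$ so that $(-1)^{\gr(x)}=\sgn(x)$.

\subsection{The action of the symmetry}
We do not assume that an invariant almost complex structure is regular. The following lemma replaces that assumption.

\begin{lem}\label{lem:R}
There is a chain automorphism $R$ of $C(a)$, linear over the ground ring and preserving all gradings, such that for every generator $x$
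\[R(x)=\delta(\rho x)\,\rho x+(\text{a combination of monomials of action less than }E(x)),\]
where $\delta$ takes values in $\{\pm1\}$.
\end{lem}

\begin{proof}
Fix an invariant complex structure on $\Sigma$ and an invariant finite set meeting every region of the diagram. Let $\mathcal J$ be a generic path of almost complex structures that is nearly symmetric with respect to these data~\cite[\S3]{OS04}. Then $\rho_*\mathcal J$ is another such path. Over $\F$, the permutation $x\mapsto\rho x$ is an isomorphism from the complex defined by $\mathcal J$ to the one defined by $\rho_*\mathcal J$.

Over $\Z$ we also choose a coherent system of orientations $\mathfrak o$~\cite[\S3]{OS04}. Let $\phi_{xy}$ be the unique class from $x$ to $y$ with $n_w=n_z=0$. The ratio of $\rho_*\mathfrak o$ to $\mathfrak o$ is multiplicative under concatenation, so there are signs $\delta(x)$ with
\begin{equation}\label{eq:delta}
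(\rho_*\mathfrak o)(\phi_{xy})=\delta(x)\delta(y)\,\mathfrak o(\phi_{xy}).
\end{equation}
Then $x\mapsto\delta(\rho x)\rho x$ is an isomorphism from the complex defined by $(\mathcal J,\mathfrak o)$ to the one defined by $(\rho_*\mathcal J,\mathfrak o)$.

Let $R$ be this isomorphism followed by the continuation map from $\rho_*\mathcal J$ to $\mathcal J$~\cite[\S6]{OS04}. The continuation map counts disks of index zero with $n_w=n_z=0$, and their domains are non-negative. The zero domain contributes the identity. Any other domain has positive area and so lowers $E$. This gives the stated form of $R$. Each homogeneous part of $C(a)$ has finite rank, and there $R$ is block triangular with signed permutation matrices on the diagonal. Thus $R$ is invertible.
\end{proof}

\section{Symmetries of odd order}\label{sec:odd}

In this section $p$ is odd and we work over $\F$. The point is that an automorphism of a one-dimensional $\F$-vector space is the identity.

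\begin{lem}\label{lem:count}
Let $Q$ be a finite-dimensional graded complex over $\F$ with a homogeneous basis on which $\Z/p=\langle\rho\rangle$ acts, preserving degrees. Let $R$ be a chain automorphism of $Q$ that has the same characteristic polynomial as $\rho$ in each degree. If $R$ is unipotent on $H_*(Q)$, then $\chi(Q)$ equals the signed count of the basis elements fixed by $\rho$.
\end{lem}

\begin{proof}
Write $Q=Q'\oplus Q''$, where $R-1$ is nilpotent on $Q'$ and invertible on $Q''$. Both summands are subcomplexes, and $Q''$ is acyclic by hypothesis. A fixed basis element contributes the factor $T-1$ to the characteristic polynomial, and a free orbit contributes $T^p-1$. Since $p$ is odd, $1$ is a simple root of $T^p-1$ over $\F$. So the dimension of $Q''$ in each degree is $p-1$ times the number of free orbits in that degree. As $\chi(Q'')=0$, the signed count of free orbits is zero.
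\end{proof}

\subsection{Free periods}

\begin{prop}\label{prop:oddfree}
For a free period of odd prime order, $\Delta_K=\ol\Delta$.
\end{prop}

\begin{proof}
Use a diagram of Type I. By Theorem~\ref{thm:Lspace}, $H_*(C(a))$ has dimension at most one, so $R$ acts trivially on it. By Lemma~\ref{lem:R}, $R$ and $\rho$ have the same characteristic polynomial in each degree. Lemma~\ref{lem:count} shows that, for each $a$, the signed count of all generators equals the signed count of the fixed ones.

The transfer is an isomorphism. So Lemma~\ref{lem:fixed} shows that the polynomials $P$ of Theorem~\ref{thm:euler} for $\calH$ and $\ol\calH$ agree. That is, $(1-t^n)S(t)\doteq(1-t^{\ol n})\ol S(t)$. The claim follows since $\ol n=n$.
\end{proof}

\subsection{Periods}

\begin{prop}\label{prop:oddperiod}
For a period of odd prime order $p$, $\Delta_K(t)=\ol\Delta(t^p)\Delta_{T_{p,\ell}}(t)$.
\end{prop}

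\begin{proof}
Use a diagram of Type II. Label $u$ and $v$ so that a class from $x$ to $y$ with $n_w=n_z=0$ satisfies $k(x)-k(y)=n_v-n_u$. Then $C(a)$ is the direct sum of the $R$-invariant subcomplexes
\[C(a,k)=\operatorname{span}_{\F}\{xU^iV^j: a(x)=a,\ k(x)+j-i=k\}.\]
Choose an integer $N>\max_x|k(x)|$.

Setting $V=1$ identifies $C(a,N)$ with a complex over $\F[U]$ for the diagram in which $v$ is erased. This is a diagram for $J$ with an additional free basepoint $u$. Adding a free basepoint, together with a variable recording it, does not change the homology; see~\cite[Proposition~6.5]{OS08} and~\cite{MO}. Indeed, after Heegaard moves the complex becomes the mapping cone of $U$ on $\widehat{\operatorname{CFK}}(Y,J)\otimes\F[U]$. Therefore $H_*(C(a,N))$ is $\HFK(Y,J)$ in one relative $\mathrm{Spin}^c$ structure, and it has dimension at most one. Setting $U=1$ and erasing $u$ gives the same conclusion for $C(a,-N)$.

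Now consider the $R$-equivariant exact sequence
\[0\longrightarrow C(a,-N)\xrightarrow{\ V^{2N}\ }C(a,N)\longrightarrow Q\longrightarrow0.\]
The map $R$ acts trivially on the homology of the first two terms, so it is unipotent on $H_*(Q)$. The quotient $Q$ has a basis consisting of the monomials $xU^iV^j$ in $C(a,N)$ with $j<2N$. For a given $x$, the condition $i\geq0$ says that $j\geq N-k(x)$. So there are $N+k(x)$ such monomials, all of sign $\sgn(x)$, and they are fixed by $\rho$ exactly when $x$ is. Lemmas~\ref{lem:R} and~\ref{lem:count} give
\[\sum_{a(x)=a}\sgn(x)\bigl(N+k(x)\bigr)=\sum_{a(x)=a,\ \rho x=x}\sgn(x)\bigl(N+k(x)\bigr).\]
This holds for all large $N$, so the terms independent of $N$ agree.

Let $P(t,s)=\sum_x\sgn(x)t^{a(x)}s^{k(x)}$. Let $\ol P(t,s)$ be the corresponding polynomial for $\ol\calH$, based at the image of $x_0$, with $t$ and $s$ the meridians of $\ol K$ and $\ol A$. By Lemma~\ref{lem:fixed}, the fixed generators contribute $\ol P(t^p,s)$ to $P(t,s)$. We have thus shown that
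\begin{equation}\label{eq:derivative}
\frac{\partial P}{\partial s}(t,1)=\frac{\partial\ol P}{\partial s}(t^p,1).
\end{equation}

By Theorem~\ref{thm:euler}, $P\doteq(1-t^ns^\ell)(1-s)\Delta_{K\cup A}(t,s)$. The Torres formula~\cite{To} says that $\Delta_{K\cup A}(t,1)\doteq(1-t^\ell)S(t)$. Hence
\[\frac{\partial P}{\partial s}(t,1)\doteq(1-t^n)(1-t^\ell)S(t).\]
In the same way,
\[\frac{\partial\ol P}{\partial s}(t,1)\doteq(1-t^{n/p})(1-t^\ell)\ol S(t).\]
So \eqref{eq:derivative} becomes $(1-t^\ell)S(t)\doteq(1-t^{p\ell})\ol S(t^p)$, or
\[\Delta_K(t)\doteq\ol\Delta(t^p)\,\frac{(1-t)(1-t^{p\ell})}{(1-t^p)(1-t^\ell)}.\]
The fraction is $\Delta_{T_{p,\ell}}(t)$. Both sides are normalized, so they are equal.
\end{proof}

\section{Involutions}\label{sec:even}

For $p=2$, both Lemma~\ref{lem:count} and Lemma~\ref{lem:fixed}(4) can fail. We work over $\Z$ instead, where the signs $\delta$ make up exactly for the difference between the gradings of a generator and its lift.

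\begin{prop}\label{prop:zeroone}
If $p=2$, then every coefficient of $\ol S(t)$ is $0$ or $1$.
\end{prop}

\begin{proof}
Use a diagram of Type I or III. Let $d$ and $g$ be the genera of $\ol\Sigma$ and $\Sigma$. Define
\[\iota\colon\Sym^d(\ol\Sigma)\longrightarrow\Sym^g(\Sigma)\]
by pulling back divisors, and in Type III adding the point $u$. An invariant divisor is a pullback plus the sum of those branch points at which its multiplicity is odd. So $\iota$ is a holomorphic bijection onto a component of the fixed set of $\rho$. That component is a complex submanifold, and hence $\iota$ is a biholomorphism onto it. It identifies the Heegaard tori of $\ol\calH$ with the intersections of this component with the Heegaard tori of $\calH$.

Let $G$ be the set of generators of $\ol\calH$ in one relative $\mathrm{Spin}^c$ structure, and assume that $G$ is non-empty. By Lemma~\ref{lem:fixed}, $\iota(G)$ lies in a single summand $C(a)$. Moreover, $\iota(G)$ contains all the fixed generators of $C(a)$. This is because the transfer is injective, and because in Type III the families $\tilde x+u$ and $\tilde x+v$ have values of $a$ of opposite parity, $\ell$ being odd.

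By Theorem~\ref{thm:Lspace} and the universal coefficient theorem, $H_*(C(a);\Z)$ has rank at most one. So the Lefschetz number of the automorphism $R$ lies in $\{-1,0,1\}$. Computing it on the chain level with Lemma~\ref{lem:R} gives
\begin{equation}\label{eq:lefschetz}
\Bigl|\sum_{x\in G}(-1)^{\gr(\iota x)}\delta(\iota x)\Bigr|\leq1.
\end{equation}

We compare the terms for $x,y\in G$. Let $\ol f$ be a smooth Whitney disk from $x$ to $y$ with $n_w=n_z=0$, and put $f=\iota\circ\ol f$. The domain of $f$ is the preimage of the domain of $\ol f$, so $f$ represents $\phi_{\iota x,\iota y}$. Let $D_f$ be the Cauchy--Riemann operator along $f$ given by the invariant complex structure on $\Sym^g(\Sigma)$. It need not be surjective, but $\mathfrak o$ orients its determinant line. Since $\rho\circ f=f$, equation~\eqref{eq:delta} says that $\rho$ acts on this line by $\delta(\iota x)\delta(\iota y)$.

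The operator splits as $D_f^+\oplus D_f^-$ according to the eigenvalues of $\rho$. The invariant part $D_f^+$ is the operator along $\ol f$, so $\ind D_f^-=\ind(f)-\ind(\ol f)$. The involution acts by $+1$ on the kernel and cokernel of $D_f^+$, and by $-1$ on those of $D_f^-$. Therefore
\[\delta(\iota x)\delta(\iota y)=(-1)^{\ind(f)-\ind(\ol f)}.\]
Now $\ind(f)=\gr(\iota x)-\gr(\iota y)$ and $(-1)^{\ind(\ol f)}=\sgn(x)\sgn(y)$. So the terms of \eqref{eq:lefschetz} agree with $\sgn(x)$ up to one overall sign, and
\[\Bigl|\sum_{x\in G}\sgn(x)\Bigr|\leq1.\]

By Theorem~\ref{thm:euler}, every coefficient of $(1-t^{\ol n})\ol S(t)$ thus has absolute value at most one. This gives $|\ol s_j|\leq1$ for $j<\ol n$. For $j\geq\ol n$ we have $\ol s_j=1$, since $\ol n>\deg\ol\Delta$. Finally, a coefficient $-1$ would force a coefficient $2$ by~\eqref{eq:duality}.
\end{proof}

\begin{prop}\label{prop:even}
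For a free period of order two, $\Delta_K=\ol\Delta$. For a period of order two, $\Delta_K(t)=\ol\Delta(t^2)\Delta_{T_{2,\ell}}(t)$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:Lspace} and Proposition~\ref{prop:zeroone}, both $S$ and $\ol S$ have coefficients in $\{0,1\}$. Their constant terms are non-zero and so equal $1$. Hence no powers of $t$ appear as units when Theorem~\ref{thm:classical} is reduced modulo $2$. Note that two series with coefficients in $\{0,1\}$ are equal if they are congruent modulo $2$.

For a free period we have
\[\Delta_K(t^2)\equiv\ol\Delta(t)\ol\Delta(-t)\equiv\ol\Delta(t^2)\pmod2.\]
Thus $S\equiv\ol S$, and so $S=\ol S$.

For a period, Murasugi's congruence gives
\[S(t)\equiv(1+t^\ell)\,\ol S(t^2)\pmod2.\]
The right side has coefficients in $\{0,1\}$ because $\ell$ is odd. So the two sides are equal. Multiplying by $1-t$ gives $\Delta_K(t)=\ol\Delta(t^2)(1+t^\ell)/(1+t)$, as claimed.
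\end{proof}

\section{The symmetries of L-space knots}\label{sec:results}

\subsection{The Alexander polynomial}
Propositions~\ref{prop:oddfree}, \ref{prop:oddperiod}, and~\ref{prop:even} together prove the following.

\begin{thm}\label{thm:formula}Let $K$ be an L-space knot with a period or free period of prime order $p$, and let $\ol\Delta$ be the Alexander polynomial of the quotient of its exterior.
\begin{enumerate}
\item For a free period, $\Delta_K(t)=\ol\Delta(t)$.
\item For a period whose axis has linking number $\ell>0$ with $K$,
\[\Delta_K(t)=\ol\Delta(t^p)\,\Delta_{T_{p,\ell}}(t).\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:main}
Every periodic or freely periodic L-space knot is cyclotomic.
\end{thm}

\begin{proof}
Pass to a symmetry of prime order $p$. Suppose that $\ol\Delta$ has a root $\xi$ that is not a root of unity. We claim that $\xi^p$ is also a root of $\ol\Delta$.

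For a free period, $\Delta_K(\xi^p)=0$ by Theorem~\ref{thm:classical}(1), and $\Delta_K=\ol\Delta$. For a period, $\Delta_K(\xi)=0$ by Theorem~\ref{thm:classical}(2). Since $\Delta_{T_{p,\ell}}(\xi)\neq0$, Theorem~\ref{thm:formula} gives $\ol\Delta(\xi^p)=0$.

As $\xi\neq0$, iterating produces infinitely many distinct roots $\xi,\xi^p,\xi^{p^2},\dots$, which is impossible. So all roots of $\ol\Delta$ are roots of unity. By Theorem~\ref{thm:formula} the same holds for $\Delta_K$. Since $\Delta_K$ is monic, it is a product of cyclotomic polynomials.
\end{proof}

\begin{rem}
For a free period, Theorems~\ref{thm:classical} and~\ref{thm:formula} show that $\xi\mapsto\xi^p$ permutes the roots of $\Delta_K$. So these roots all have order prime to $p$.
\end{rem}

\subsection{Hyperbolic knots}
By the symmetry group of a hyperbolic manifold we mean its full isometry group.

\begin{cor}\label{cor:sym}
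The symmetry group of a non-cyclotomic hyperbolic L-space knot is trivial or is generated by a strong inversion. In particular, this holds for every hyperbolic L-space knot whose monodromy has orientable invariant foliations.
\end{cor}

\begin{proof}
The symmetry group is finite, and by~\cite{GL} it extends to an action on $(S^3,K)$. Non-trivial L-space knots are chiral~\cite{OS05}, so the action preserves the orientation of $S^3$.

Suppose that the subgroup preserving the orientation of $K$ is non-trivial, and let $\rho$ be an element of prime order in it. If $\rho$ fixed a point of $K$, then it would fix $K$ pointwise, contrary to the Smith conjecture~\cite{MB}. So $\rho$ is a period or a free period, contrary to Theorem~\ref{thm:main}. Thus the group has order at most two, and its non-trivial element, if any, is an involution reversing $K$.

If the invariant foliations are orientable, then the dilatation of the monodromy or its negative is a root of $\Delta_K$. So $K$ is not cyclotomic.
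\end{proof}

Recall that the normalized length of a slope is its length on a cusp torus divided by the square root of the area of that torus. The argument for the next corollary is that of~\cite[\S2]{BKM}.

\begin{cor}\label{cor:dbc}
Let $K$ be a non-cyclotomic hyperbolic L-space knot whose complement has systole $\sigma$. Let $r$ be a slope of normalized length at least
\[\max\Bigl\{10.1,\ \sqrt{2\pi/\sigma+58}\Bigr\}.\]
Then $K(r)$ is hyperbolic with symmetry group of order at most two. Up to homeomorphism of $S^3$, it is the double branched cover of exactly one link if $K$ is strongly invertible, and of no link otherwise.
\end{cor}

\begin{proof}
By~\cite[Theorem~7.28]{FPS}, $K(r)$ is hyperbolic and the core of the filling is its unique shortest geodesic. Every isometry of $K(r)$ therefore restricts to a finite order diffeomorphism of the knot complement. A non-trivial one is not homotopic to the identity. So the symmetry group of $K(r)$ embeds in that of $K$, and Corollary~\ref{cor:sym} applies.

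By the orbifold theorem~\cite{BLP} and Mostow rigidity, the covering involution of any double branched cover is conjugate to an isometry. So there is at most one branching set, and there is none if $K$ is asymmetric. If $K$ is strongly invertible, then the Montesinos trick provides one.
\end{proof}

\begin{cor}\label{cor:comm}
Up to mirroring, a non-cyclotomic hyperbolic L-space knot is the only L-space knot in its cyclic commensurability class.
\end{cor}

\begin{proof}
Let $K$ be such a knot. Let $K'$ be an L-space knot whose complement shares a finite cyclic cover $X$ with that of $K$. Then $X$ is hyperbolic with one cusp, and we may take the two deck groups $G$ and $G'$ to act by isometries. Both act freely, so they lie in the group $T$ of isometries that act by translations on the cusp torus. This group is abelian, because an isometry is determined by its action on that torus.

The quotient $T/G$ acts on the complement of $K$, again by translations on the cusp. It is trivial by Corollary~\ref{cor:sym}, so $G'\subset G$. Hence the complement of $K'$ is a cyclic cover of the complement of $K$, of some degree $c$. The two complements have the same infinite cyclic cover, so the roots of $\Delta_{K'}$ are the $c$th powers of the roots of $\Delta_K$. Thus $K'$ is not cyclotomic.

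By Corollary~\ref{cor:sym} applied to $K'$, the deck group $G/G'$ is trivial. So the complements are homeomorphic, and the result follows from~\cite{GL}.
\end{proof}

\section{Observations and questions}\label{sec:questions}

The knot Floer complex of an L-space knot is determined by its Alexander polynomial~\cite{OS05}. The polynomials of torus knots satisfy all the constraints found here, for suitable $p$. So these constraints cannot distinguish a torus knot from a hypothetical hyperbolic L-space knot with the same polynomial, and the remaining case of the conjecture of Boyle and Rouse needs a different input. By Corollary~\ref{cor:sym}, a negative answer to the following would settle the conjecture for hyperbolic knots.

\begin{ques}
Is there a cyclotomic hyperbolic L-space knot?
\end{ques}

Our arguments compute Lefschetz numbers, and so they see only the Euler characteristic of the quotient. For a period, Theorem~\ref{thm:formula} gives $\ol s_j=s_{pj}$. Thus the torsion series of the quotient knot has coefficients in $\{0,1\}$, as it would for an L-space knot.

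\begin{ques}
Is the quotient of an L-space knot by a period always an L-space knot?
\end{ques}

\end{document}
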